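\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\rr}{\mathsf r}
\newcommand{\sss}{\mathsf s}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[The image of the universal Askey--Wilson algebra]{The image of the universal Askey--Wilson algebra in
$U_q(\mathfrak{sl}_2)\otimes\F[a^{\pm1},b^{\pm1},c^{\pm1}]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be any field and let $0\ne q\in\F$ satisfy $q^4\neq1$. Terwilliger constructed an injection of the universal Askey--Wilson algebra $\Delta$ into $\UU=U_q(\mathfrak{sl}_2)\otimes\F[a^{\pm1},b^{\pm1},c^{\pm1}]$. We describe its image, and we find the kernel and the linear span of the image under every specialization of the parameters. The division ring of $\UU$ is a central extension of degree $192$ of the division ring of $\Delta$, and the latter meets $\UU$ exactly in $\Delta$. Every irreducible $\Delta$-module embeds in a $\UU$-module if and only if $q$ is not a root of unity. For no $q$ does every $\Delta$-module embed. Finally we solve Terwilliger's problem on extending the action of $\mathrm{PSL}_2(\Z)$, and show that the solution is unique.
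\end{abstract}

\maketitle

\section{Introduction}

Zhedanov \cite{Z} introduced the Askey--Wilson algebra to explain the bispectrality of the Askey--Wilson polynomials. Realizations inside $U=U_q(\mathfrak{sl}_2)$ were soon found by Granovski\u\i\ and Zhedanov \cite{GZ} and by Wiegmann and Zabrodin \cite{WZ}. Terwilliger \cite{T1} defined a central extension $\Delta$, the universal Askey--Wilson algebra, on which $\mathrm{PSL}_2(\Z)$ acts. In \cite{T2} he used the equitable generators \cite{ITW} of $U$ to give a homomorphism
\[
\natural:\Delta\to\UU=U\otimes\F[a^{\pm1},b^{\pm1},c^{\pm1}],
\]
and he proved that $\natural$ is injective. Since then $\Delta$ has been embedded in a double affine Hecke algebra \cite{T3} and in $U^{\otimes3}$ \cite{H2}, and $\natural$ has been given an analog for the Racah algebra \cite{BH}. See \cite{C} for a survey.

Injectivity leaves three questions open.

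First, which elements of $\UU$ belong to $\Delta$? We show that the equitable generators are rational expressions in the generators of $\Delta$ and the center, and that $\Delta$ is the intersection of $\UU$ with the division ring of $\Delta$. Equivalently, $\Delta$ consists of the invariants for a birational action of the Weyl group of type $D_4$. We also give a membership test for the span of $\Delta$ over the coefficients, valid under every specialization.

Second, which $\Delta$-modules embed in $\UU$-modules? The injectivity of $\natural$ says that the regular module does. Huang \cite{H1} showed that the finite-dimensional irreducible modules do, if $q$ is not a root of unity and $\F$ is algebraically closed. We prove this for all irreducible modules. We also show that neither the irreducibility nor the condition on $q$ can be dropped.

Third, the modular group does not act on $\UU$ in the way one would hope, and \cite[Problem~10.16]{T2} asks for a minimal overalgebra on which it does act. We construct this algebra and prove that it is unique.

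Some of our tools have precedents. For complex $q$ not a root of unity, Koornwinder \cite{K} proved that central quotients of $\Delta$ act faithfully on polynomials, and skein algebras embed in quantum tori \cite{BW,LY}. Our Theorem~\ref{t:ker} is a statement of that kind, and we use it as a starting point. Describing an algebra as an intersection of birational charts is the idea behind upper cluster algebras \cite{BFZ}; for skein algebras see \cite{Bs,MQ}. The $D_4$ symmetry of the Askey--Wilson parameters is well known \cite{O,C}. The Verma modules for $\Delta$ are due to Huang \cite{H1}, and the use of localization to study irreducible modules goes back to Block \cite{Bl}. As far as we know, Theorems~\ref{t:im}--\ref{t:psl} are new.

Section~2 contains the definitions and the main results. In Section~3 we set up a filtration, which is used in Sections~4 and~5 to find the kernel and the image. Sections~6 and~7 concern modules, and Section~8 concerns the modular group.

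\section{Statement of results}

Throughout, $\F$ is a field and $0\neq q\in\F$ satisfies $q^4\ne1$. For an invertible $u$ we write $\br u=u+u^{-1}$.

\begin{Definition}[\cite{T1}]
The $\F$-algebra $\Delta$ has generators $A,B,C$. Its relations require the elements $\alpha,\beta,\gamma$ defined by
\begin{equation}\label{e:rel}
\begin{aligned}
CB&=q^2BC+q(q^2-q^{-2})A-q(q-q^{-1})\alpha,\\
CA&=q^{-2}AC-q^{-1}(q^2-q^{-2})B+q^{-1}(q-q^{-1})\beta,\\
BA&=q^2AB+q(q^2-q^{-2})C-q(q-q^{-1})\gamma
\end{aligned}
\end{equation}
to be central.
\end{Definition}

The Casimir element
\[
\Omega=qABC+q^2A^2+q^{-2}B^2+q^2C^2-qA\alpha-q^{-1}B\beta-qC\gamma
\]
is central as well. By \cite[Theorem~7.5]{T1}, $Z=\F[\alpha,\beta,\gamma,\Omega]$ is a polynomial algebra, and $\Delta$ is a free $Z$-module with basis
\begin{equation}\label{e:basis}
A^iB^jC^k,\qquad i,j,k\ge0,\quad ijk=0.
\end{equation}
The group $G=\mathrm{PSL}_2(\Z)=\langle\rho,\sigma\mid\rho^3=\sigma^2=1\rangle$ acts on $\Delta$. Here $\rho$ sends $(A,B,C)\mapsto(B,C,A)$ and $\sigma$ sends $(A,B,\gamma)\mapsto(B,A,\gamma)$ \cite[Theorem~3.1]{T1}.

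\begin{Definition}[\cite{ITW,T2}]
The $\F$-algebra $U$ has generators $x,y^{\pm1},z$. Its relations are $yy^{-1}=y^{-1}y=1$ and the second equality in each of
\[
\nu_x=q(1-yz)=q^{-1}(1-zy),\quad \nu_y=q(1-zx)=q^{-1}(1-xz),\quad \nu_z=q(1-xy)=q^{-1}(1-yx).
\]
Let $U'$ be the subalgebra generated by $x,y,z$.
\end{Definition}

The element $\Lambda=qx+q^{-1}y+qz-qxyz$ is central in $U$. There is an automorphism $\rr$ of $U'$ that sends $(x,y,z)\mapsto(y,z,x)$ and fixes $\Lambda$ \cite[Section~10]{T2}.

\begin{Definition}
A \emph{coefficient system} is a nonzero commutative $\F$-algebra $\K$ together with units $a,b,c\in\K$ and an element $\lambda\in\K$. Put $U_\K=U\otimes_{\F[\Lambda]}\K$, where $\Lambda\mapsto\lambda$. Let $U'_\K$ be the $\K$-subalgebra of $U_\K$ generated by $x,y,z$.
\end{Definition}

By \cite[Theorems~2.16, 2.17]{T2} there is a homomorphism $\natural_{a,b,c}:\Delta\to U'_\K$ that sends
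\[
A\mapsto ax+a^{-1}y+bc^{-1}\nu_z,\qquad B\mapsto by+b^{-1}z+ca^{-1}\nu_x,\qquad C\mapsto cz+c^{-1}x+ab^{-1}\nu_y .
\]
It maps $Z$ into $\K$ as follows:
\begin{equation}\label{e:cen}
\begin{gathered}
\alpha\mapsto\lambda\br a+\br b\br c,\qquad\beta\mapsto\lambda\br b+\br c\br a,\qquad\gamma\mapsto\lambda\br c+\br a\br b,\\
\Omega\mapsto\br q^2-\br a^2-\br b^2-\br c^2-\lambda^2-\lambda\br a\br b\br c.
\end{gathered}
\end{equation}
We keep the names $A,B,C$ for the images. The \emph{generic} system is $S=\F[\lambda,a^{\pm1},b^{\pm1},c^{\pm1}]$, with indeterminates $\lambda,a,b,c$. In this case $U_S=\UU$ and $\natural_{a,b,c}=\natural$, and we write $\UU'=U'_S$.

For each unit $\xi\in\K$, the $\K$-algebra $U_\K$ has an involution $\sss_\xi$ that sends
\[
x\mapsto y+\xi\nu_x,\qquad y\mapsto y^{-1},\qquad z\mapsto y+\xi^{-1}\nu_z
\]
(see \cite[Lemmas~10.1, 10.3]{T2}). We will see in Lemma~\ref{l:U'} that $\rr$ induces a $\K$-algebra automorphism of $U'_\K$. By \cite[Propositions~10.5, 10.14]{T2},
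\begin{equation}\label{e:int}
\natural_{a,b,c}\circ\rho=\rr\circ\natural_{b,c,a},\qquad \natural_{a,b,c}\circ\sigma=\sss_{c/ab}\circ\natural_{b,a,c}.
\end{equation}
Terwilliger's automorphism $\tilde\sigma$ of $\UU$ is $\sss_{c/ab}$ composed with $a\leftrightarrow b$. His automorphism $\tilde\rho$ of $\UU'$ is $\rr$ composed with $(a,b,c)\mapsto(b,c,a)$.

Our main results are the following five theorems.

\begin{Theorem}\label{t:ker}
For every coefficient system, $\natural_{a,b,c}$ induces an injection $\Delta\otimes_Z\K\to U_\K$. In particular, the kernel of $\natural_{a,b,c}$ is generated by the kernel of the map $Z\to\K$ in \eqref{e:cen}.
\end{Theorem}

The map $Z\to S$ is injective (Lemma~\ref{l:W}), so the generic case recovers the injectivity of $\natural$. We identify $\Delta$ with its image in $\UU$.

\begin{Theorem}\label{t:im}
For every coefficient system, an element $u\in U_\K$ lies in the $\K$-span of the image of $\Delta$ if and only if $U'_\K$ contains each of
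\[
u,\qquad\sss_{c/ab}(u),\qquad\sss_{b/ca}\rr(u),\qquad\sss_{a/bc}\rr^2(u).
\]
In the generic case, $S\Delta=\{u\in\UU':\tilde\sigma\tilde\rho^i(u)\in\UU'\text{ for }i=0,1,2\}$.
\end{Theorem}

The domains $\Delta$ and $\UU'$ are Noetherian, since each has a filtration whose graded algebra has finitely many generators that commute up to scalars. The domain $\UU$ is the Ore localization of $\UU'$ at the powers of $y$, by \eqref{e:Ubasis} and \eqref{e:gwa} below. Let $Q$ be the common division ring of fractions of $\UU'$ and $\UU$, and let $Q_\Delta\subseteq Q$ be that of $\Delta$.

\begin{Theorem}\label{t:div}
\begin{enumerate}
\item[(i)] Multiplication gives an isomorphism $Q_\Delta\otimes_ZS\to Q$, and $\dim_{Q_\Delta}Q=192$.
\item[(ii)] $\UU\cap Q_\Delta=\Delta$.
\end{enumerate}
\end{Theorem}

Call a left $\Delta$-module \emph{extendable} if it is a $\Delta$-submodule of some $\UU$-module. For a left ideal $I$, the module $\Delta/I$ is extendable exactly when $\UU I\cap\Delta=I$.

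\begin{Theorem}\label{t:mod}
\begin{enumerate}
\item[(i)] The module $\Delta/\Delta v$ is extendable for every $v\in\Delta$.
\item[(ii)] All irreducible $\Delta$-modules are extendable if and only if $q$ is not a root of unity.
\item[(iii)] For every $q$ there is a $\Delta$-module that is not extendable.
\end{enumerate}
\end{Theorem}

Problem~10.16 of \cite{T2} asks for an algebra $\mathcal A$ with the following properties.
\begin{enumerate}
\item[(P1)] There is an injective homomorphism $\sharp:\UU\to\mathcal A$.
\item[(P2)] $\mathcal A$ has an automorphism $\hat\sigma$ of order $2$ with $\hat\sigma\sharp=\sharp\tilde\sigma$ on $\UU$.
\item[(P3)] $\mathcal A$ has an automorphism $\hat\rho$ of order $3$ with $\hat\rho\sharp=\sharp\tilde\rho$ on $\UU'$.
\item[(P4)] No proper subalgebra of $\mathcal A$ satisfies (P1)--(P3).
\end{enumerate}
In (P4) we understand the map $\sharp$ to be fixed. The automorphisms $\tilde\sigma$, $\tilde\rho$ extend uniquely to $Q$, so $G$ acts on $Q$.

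\begin{Theorem}\label{t:psl}
Let $\mathcal A_0$ be the subalgebra of $Q$ generated by the $g\UU$, $g\in G$. Then $\mathcal A_0$ satisfies {\rm(P1)--(P4)}. If $\mathcal A$ satisfies {\rm(P1)--(P3)}, then $\sharp$ extends to a $G$-equivariant injection $\mathcal A_0\to\mathcal A$. Hence $\mathcal A_0$ is the only solution up to isomorphism. Moreover $\bigcap_{g\in G}g\UU=S\Delta$.
\end{Theorem}

\section{A filtration of $U_\K$}

Fix a coefficient system. By \cite[Lemmas~3.5, 3.9, 6.6]{T2}, the algebra $U_\K$ has the $\K$-basis
\begin{equation}\label{e:Ubasis}
\nu_z^my^i\quad(m\ge0,\ i\in\Z),\qquad y^i\nu_x^m\quad(m\geq1,\ i\in\Z),
\end{equation}
and its generators $\nu_x,y^{\pm1},\nu_z$ satisfy the defining relations
\begin{equation}\label{e:gwa}
y\nu_z=q^2\nu_zy,\quad y\nu_x=q^{-2}\nu_xy,\quad \nu_z\nu_x=1-q^{-1}\lambda y+q^{-2}y^2,\quad\nu_x\nu_z=1-q\lambda y+q^2y^2.
\end{equation}
Also $x=y^{-1}(1-q\nu_z)$ and $z=y^{-1}(1-q^{-1}\nu_x)$.

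Let $F_n$ be the $\K$-span of the elements \eqref{e:Ubasis} with $m+i\le n$. By \eqref{e:gwa} we have $F_nF_{n'}\subseteq F_{n+n'}$. The subalgebra $F_0$ is generated by $x,y^{-1},z$. The \emph{degree} of $u\ne0$ is the least $n$ with $u\in F_n$, and the \emph{leading term} $\bar u$ is the image of $u$ in $F_n/F_{n-1}$.

In the graded algebra only the $y^2$ terms of the last two relations \eqref{e:gwa} survive. So the graded algebra is a quantum torus. Explicitly, put $Y=\bar y$ and $t=c^{-1}\bar x$. Then
\[
F_n/F_{n-1}=Y^n\K[t^{\pm1}],\qquad Yt=q^2tY,\qquad \bar z=\bar x^{-1},
\]
and the $Y^nt^i$ form a $\K$-basis. In particular $\nu_y\in F_{-1}$. From $\nu_z=q(1-xy)$ and $\nu_x=q^{-1}(1-zy)$ we get
\begin{equation}\label{e:lead}
\bar A=a^{-1}(1-qabt)Y,\qquad\bar B=-q^{-1}t^{-1}\bar A,\qquad\bar C=\br t.
\end{equation}
Hence for $n\ge0$,
\[
\bar A^n=Y^n\pi_n(t),\qquad\pi_n(t)=a^{-n}\prod_{i=1}^n(1-q^{1-2i}abt).
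\]
The top and bottom coefficients of $\pi_n$ are units, so $\bar A^n$ is not a zero divisor.

\begin{Lemma}\label{l:tri}
Fix $n\ge0$, and let $L_r$ be the span of the $t^s$ with $-n-r\le s\le r$. For $r\ge1$ let $f_r$ and $f'_r$ be congruent modulo $L_{r-1}$ to unit multiples of $t^r$ and $t^{-n-r}$, respectively. Then $1,t^{-1},\dots,t^{-n}$ together with all $f_r,f_r'$ form a basis of $\K[t^{\pm1}]$.
\end{Lemma}
\begin{proof}
The listed powers of $t$ form a basis of $L_0$, and $f_r,f'_r$ give a basis of $L_r/L_{r-1}$.
\end{proof}

\begin{Lemma}\label{l:D}
The monomials \eqref{e:basis} with $i+j=n$ have degree $n$. Their leading terms have the form $\bar A^nf$ with $f\in\F[t^{\pm1}]$. For $n\ge1$ these $f$ form a basis of $\F[t^{\pm1}]$. For $n=0$ they are the powers of $\br t$.
\end{Lemma}
\begin{proof}
By \eqref{e:lead}, $f$ is a nonzero scalar multiple of $t^{-j}\br t^k$. Here $0\le j\le n$, and $k=0$ unless $j\in\{0,n\}$. For $n\ge1$ apply Lemma~\ref{l:tri} with $f_r=\br t^r$ and $f'_r=t^{-n}\br t^r$.
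\end{proof}

\begin{Lemma}\label{l:U'}
\begin{enumerate}
\item[(i)] The monomials $x^iy^jz^k$ with $i,j,k\ge0$ and $ijk=0$ form a $\K$-basis of $U'_\K$. Moreover $U'_\K\cong U'\otimes_{\F[\Lambda]}\K$, so $\rr$ acts on $U'_\K$.
\item[(ii)] If $u\in\sss_{c/ab}(U'_\K)$ has degree $n\ge1$, then $\bar u\in\bar A^n\K[t^{\pm1}]$.
\item[(iii)] $U'_\K\cap F_0$ is spanned by the $x^iz^k$ with $i,k\geq0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Modulo words of smaller length, $x,y,z$ commute up to powers of $q$, and $xyz$ may be replaced by $-q^{-1}\Lambda$. So the monomials in (i) span $U'\otimes_{\F[\Lambda]}\K$.

Put $\sss=\sss_{c/ab}$. The leading terms of $\sss(x),\sss(y),\sss(z)$ are $b^{-1}\bar B$, $Y^{-1}$, $a\bar A$. So $\sss(x^iy^jz^k)$ has degree $n=i-j+k$, and its leading term is a unit multiple of $\bar B^iY^{-j}\bar A^k$. Note that $\bar B^rY^{-r}$ is a polynomial of degree $r$ in $t^{-1}$ whose leading coefficient is a unit.

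For a fixed $n\ge0$ these leading terms are, up to units,
\[
\bar A^nt^{-i}\quad(0\le i\le n),\qquad\bar A^n\pi_r(q^{-2n}t)\quad(r\ge1),\qquad\bar A^nt^{-n}\bar B^rY^{-r}\quad(r\ge1).
\]
By Lemma~\ref{l:tri} they form a basis of $\bar A^n\K[t^{\pm1}]$. For a fixed $n<0$ they are $Y^n\pi_r(t)$ with $r\geq0$ and $\bar B^rY^{-r}Y^n$ with $r\ge1$, and these form a basis of $Y^n\K[t^{\pm1}]$. Thus the leading terms are independent in every degree. This proves (i) and (ii).

For fixed $j\geq1$, the elements $x^iy^j$ $(i\geq0)$ and $y^jz^k$ $(k\ge1)$ have independent leading terms of degree $j$. The other basis elements $x^iz^k$ lie in $F_0$. This proves (iii).
\end{proof}

\section{The proof of Theorems \ref{t:ker} and \ref{t:im}}

\begin{proof}[Proof of Theorem~\ref{t:ker}]
By Lemma~\ref{l:D} the images of the monomials \eqref{e:basis} have $\K$-linearly independent leading terms. So these images are $\K$-linearly independent.
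\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:im}]
Let $D$ be the $\K$-span of the image of $\Delta$. Let $\mathcal B$ be the $\K$-module of elements that satisfy the four conditions. Then $D\subseteq\mathcal B$ by \eqref{e:int}.

Let $u\in\mathcal B$. If $u$ has degree $n\ge1$, then by Lemmas~\ref{l:U'}(ii) and~\ref{l:D} some element of $D$ has the same leading term. After subtracting such elements we may assume $u\in F_0$. By Lemma~\ref{l:U'}(iii), $u=\sum u_{ik}x^iz^k$. Assume $u\neq0$, and let $m$ be the largest exponent $i$ or $k$ that occurs.

We claim that $u_{mm}\ne0$. This is clear if $m=0$. Suppose that $m\geq1$ occurs as an exponent of $x$. Then $\rr(u)=\sum u_{ik}y^ix^k$ has leading term $Y^m\sum_ku_{mk}\bar x^k$. Apply Lemma~\ref{l:U'}(ii) to $\rr(u)$, with $(a,b,c)$ replaced by $(c,a,b)$. It shows that $\sum_ku_{mk}\bar x^k$ is a nonzero multiple, in $\K[\bar x^{\pm1}]$, of a polynomial of degree $m$ whose top and bottom coefficients are units. So its largest and smallest exponents differ by at least $m$. All its exponents lie in $[0,m]$, so $u_{mm}\neq0$. If $m$ occurs as an exponent of $z$, argue in the same way with $\rr^2(u)=\sum u_{ik}z^iy^k$ and $(b,c,a)$. The claim follows.

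We have $zx=q^{-2}xz+1-q^{-2}$ and $C=cz+c^{-1}x+q^{-1}ab^{-1}(1-xz)$. So $C^m$ is a linear combination of the $x^iz^k$ with $i,k\le m$, and the coefficient of $x^mz^m$ is a unit. Subtract a multiple of $C^m$ from $u$ to cancel $u_{mm}$. By the claim, the difference is zero or has a smaller value of $m$. By induction $u\in D$.

The last assertion follows because permutations of $a,b,c$ preserve $\UU'$.
\end{proof}

\section{The proof of Theorem \ref{t:div}}

Let $\hat S=\F[a^{\pm1},b^{\pm1},c^{\pm1},d^{\pm1}]$, viewed as a coefficient system with $\lambda=\br d$. Then $\hat S=S\oplus dS$, so $\hat\UU=U_{\hat S}$ equals $\UU\oplus d\,\UU$.

Let $P$ be the group of monomials in $a,b,c,d$ of even total degree. The $24$ monomials $a^{\pm2},b^{\pm2},c^{\pm2},d^{\pm2},a^{\pm1}b^{\pm1}c^{\pm1}d^{\pm1}$ form a root system of type $D_4$ with weight lattice $P$. Let $W$ be its Weyl group, which has order $192$.

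\begin{Lemma}[cf.\ \cite{O,C}]\label{l:W}
The map \eqref{e:cen} identifies $Z$ with $\F[P]^W$, and $\F[P]$ is a free $Z$-module of rank $192$. The algebra $S$ is integral over $Z$, and the extension of fraction fields has degree $192$.
\end{Lemma}
\begin{proof}
The images of $\alpha,\beta,\gamma$ are the sums over the three minuscule orbits, and the image of $\br q^2-8-\Omega$ is the sum of the roots. These are the orbit sums of the fundamental weights, so they are free generators of $\F[P]^W$ \cite[VI.3.4]{Bo}. Freeness of rank $|W|$ is the theorem of Pittie and Steinberg \cite{St}. Finally $\hat S$ is free of rank $2$ over each of $\F[P]$ and $S$.
\end{proof}

\begin{Lemma}\label{l:inv}
For every coefficient system,
\begin{equation}\label{e:inv}
b\,y\,\big(C-\br{q^{-1}ab}\big)=a\lambda+b\br c-qA-q^{-1}abB .
\end{equation}
\end{Lemma}
\begin{proof}
By \cite[Lemma~3.6]{T2}, $y\nu_y=\lambda-q^{-1}z-qx$. Therefore
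\[
yC=c(1-q^{-1}\nu_x)+c^{-1}(1-q\nu_z)+ab^{-1}(\lambda-q^{-1}z-qx).
\]
Add $qb^{-1}A+q^{-1}aB$ to both sides. On the right the terms in $x,z,\nu_x,\nu_z$ cancel, leaving $\br c+ab^{-1}\lambda+\br{q^{-1}ab}y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:div}]
(i) Each element of $Q_\Delta\otimes_ZS$ has the form $v^{-1}w$ with $0\neq v\in\Delta$ and $w\in\Delta\otimes_ZS$. So the map to $Q$ is injective by Theorem~\ref{t:ker}. By Lemma~\ref{l:W} its image is a domain of dimension $192$ over $Q_\Delta$, hence a division ring. It contains $x,y,z$ by \eqref{e:inv} and its cyclic shifts, so it equals $Q$.

(ii) Put $\mathcal B=\UU\cap Q_\Delta$. We claim that if $u\in\mathcal B$ has degree $n\ge0$, then $\bar u\in\bar A^nZ[t^{\pm1}]$.

Write $vu=w$ with nonzero $v,w\in\Delta$, and let $m$ be the degree of $v$. The graded algebra of $\UU$ is a domain, so $\bar v\bar u=\bar w$. By Lemma~\ref{l:D}, $\bar v=\bar A^mf$ and $\bar w=\bar A^{m+n}g$ with $f,g\in Z[t^{\pm1}]$. Write $\bar u=Y^nh$ with $h\in S[t^{\pm1}]$. Then
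\[
h=\pi_nr,\qquad\text{where } r=g(t)/f(q^{-2n}t).
\]
Let $*$ be the automorphism of $S[t^{\pm1}]$ that inverts $a$ and fixes $b,c,\lambda,t$. It fixes $Z$, so it fixes $r$. Hence $\pi_n^*h=\pi_nh^*$. The elements $\pi_n$, $\pi_n^*$ are coprime in the factorial ring $S[t^{\pm1}]$, so $r\in S[t^{\pm1}]$. Thus $r$ is integral over the normal ring $Z[t^{\pm1}]$ and lies in its fraction field. So $r\in Z[t^{\pm1}]$, which proves the claim.

By the claim and Lemma~\ref{l:D}, we have $\mathcal B=\Delta+(\mathcal B\cap F_0)$. The map $\tilde\sigma$ sends the generators $x,y^{-1},z$ of $F_0$ into $\UU'$. It also preserves $\Delta$ and $\mathcal B$. Hence $\mathcal B=\tilde\sigma(\mathcal B)\subseteq\UU'$. Therefore $\mathcal B=\UU'\cap Q_\Delta$, and this is preserved by $\tilde\rho$. Now Theorem~\ref{t:im} gives $\mathcal B\subseteq S\Delta$.

By Lemma~\ref{l:D}, an element of $\mathcal B\cap F_0$ therefore has the form $\sum s_kC^k$ with $s_k\in S$. The claim for $n=0$ gives $\sum s_k\br t^k\in Z[t^{\pm1}]$, so every $s_k$ lies in $Z$. Thus $\mathcal B=\Delta$.
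\end{proof}

\begin{Corollary}
Let $\mathcal E$ be the subalgebra of $\hat\UU$ generated by $\F[P]$ and $ax,(ay)^{\pm1},az$. The action of $W$ on $\F[P]$ extends to the division ring of $\mathcal E$, and $\Delta$ is the set of elements of $\mathcal E$ fixed by $W$.
\end{Corollary}
\begin{proof}
The algebra $\mathcal E$ contains $\Delta$. As in the proof of (i), its division ring is $Q_\Delta\otimes_Z\F[P]$. Let $W$ act on the second factor. The fixed ring is $Q_\Delta$, and $\mathcal E\cap Q_\Delta\subseteq\hat\UU\cap Q=\UU$. Now apply (ii).
\end{proof}

\section{Highest weight vectors}

A \emph{point} is a tuple $p=(a,b,c,d)$ of nonzero scalars in $\F$. It determines the coefficient system $\K=\F$ with $\lambda=\br d$. We write $U_p$, $U'_p$ for the resulting algebras, and $\chi_p:Z\to\F$ for the character \eqref{e:cen}. By Theorem~\ref{t:ker}, $\Delta_p=\Delta/(\ker\chi_p)\Delta$ is a subalgebra of $U'_p$. In this section $Z$ acts by scalars on all modules, and $\alpha,\beta,\gamma,\Omega$ denote these scalars.

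For $0\ne\mu\in\F$ put $E_\mu=qA+q^{-1}\mu B$. Suppose that $Cm=\br{\mu/q}m$. By \eqref{e:rel},
\begin{align}
(C-\br{q\mu})E_\mu m&=(q-q^{-1})(\beta-\mu\alpha)m,\label{e:CE}\\
E_{1/\mu}E_\mu m&=\big(\Omega+\br\mu\gamma-\br{\mu^2}-\br{q^2}+q\alpha A+q^{-1}\beta B\big)m.\label{e:EE}
\end{align}
For \eqref{e:EE}, expand $E_{1/\mu}E_\mu=q^2A^2+q^{-2}B^2+\mu AB+\mu^{-1}BA$, eliminate $BA$, and compare with $\Omega m$.

Now suppose also that the scalars $\kappa,\kappa'$ satisfy
\begin{equation}\label{e:kappa}
\kappa+\kappa'=\alpha,\qquad\mu^{-1}\kappa+\mu\kappa'=\beta.
\end{equation}
This system has a unique solution if $\mu^2\ne1$. Then \eqref{e:CE} and \eqref{e:EE} become
\begin{equation}\label{e:shift}
(C-\br{q\mu})(E_\mu-\kappa)m=0,\qquad(E_{1/\mu}-\kappa')(E_\mu-\kappa)m=\omega m,
\end{equation}
where $\omega=\Omega+\br\mu\gamma-\br{\mu^2}-\br{q^2}+\kappa\kappa'$.

\begin{Definition}
A \emph{highest weight vector of type} $(\mu,\kappa)$ is a nonzero vector $m$ with $Cm=\br{\mu/q}m$ and $E_\mu m=\kappa m$.
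\end{Definition}

For such a vector, \eqref{e:CE} shows that \eqref{e:kappa} holds with $\kappa'=\alpha-\kappa$. Then $\omega=0$ by \eqref{e:shift}. So the scalars $\mu,\kappa,\kappa',\gamma$ determine the central character.

We will need some explicit modules. Let $\varphi,\psi\in\F[y]$ have constant term $1$ and satisfy $\varphi(y)\psi(q^{-2}y)=1-q^{-1}\lambda y+q^{-2}y^2$. By \eqref{e:gwa}, $\F[y^{\pm1}]$ is a $U_p$-module on which $y$ acts by multiplication and
\begin{equation}\label{e:model}
\begin{aligned}
\nu_zf&=q^{-1}\varphi(y)f(q^{-2}y),& xf&=y^{-1}\big(f(y)-\varphi(y)f(q^{-2}y)\big),\\
\nu_xf&=q\psi(y)f(q^2y),& zf&=y^{-1}\big(f(y)-\psi(y)f(q^2y)\big).
\end{aligned}
\end{equation}
The subspace $\F[y]$ is a $U'_p$-submodule.

Let $N_p$ be this $U_p$-module for $\varphi=1-q^{-1}dy$ and $\psi=1-qd^{-1}y$. Then $x$ and $z$ act on $\F[y]\subseteq N_p$ by invertible triangular matrices, with $x1=d/q$ and $z1=q/d$. Evaluating $A1,B1,C1$ shows that $1$ is a highest weight vector of type
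\begin{equation}\label{e:type}
\mu=d/c,\qquad\kappa=d\br a+c^{-1}\br b.
\end{equation}
Let $M_p$ be the quotient of $\Delta_p$ by the left ideal generated by $C-\br{\mu/q}$ and $E_\mu-\kappa$, with $\mu,\kappa$ from \eqref{e:type}. Let $m_p$ be the coset of $1$. Up to a change of notation, the $M_p$ are the Verma modules of \cite{H1}.

\begin{Lemma}\label{l:verma}
The module $M_p$ is free over $\F[A]$ with basis $m_p$. Each nonzero submodule has finite codimension $n$, and is generated by a highest weight vector of type $(q^{-2n}\mu,\,\cdot\,)$.
\end{Lemma}
\begin{proof}
Let $V_n$ be the span of the $A^im_p$ with $i\leq n$. Induction on $n$ using \eqref{e:rel} gives
\[
BA^nm_p\in-q^{2n+2}\mu^{-1}A^{n+1}m_p+V_n,\qquad CA^nm_p\in\br{q^{-2n-1}\mu}A^nm_p+V_{n-1}.
\]
Hence $M_p=\F[A]m_p$. The same argument works with coefficients in $\hat S$. Over $\hat S$ the vectors $A^nm_p$ are independent, since they map to the polynomials $A^n1\in\hat S[y]$, which have leading terms $\prod_{i=1}^n(a^{-1}-q^{-2i}bd/c)\,y^n\ne0$. So they form a basis over $\hat S$, and they remain a basis after specialization.

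A nonzero submodule thus equals $\F[A]m'$, where $m'=f(A)m_p$ and $f$ is monic of some degree $n$. By the displayed formulas, $Cm'$ and $E_{q^{-2n}\mu}m'$ lie in $V_n$. So they are multiples of $m'$, and $Cm'=\br{q^{-2n-1}\mu}m'$.
\end{proof}

\begin{Lemma}\label{l:type}
Assume that $\F$ is algebraically closed. Given a highest weight vector of type $(\mu,\kappa)$ in a module with central character $\chi$, there is a point $p$ that satisfies \eqref{e:type} and $\chi_p=\chi$.
\end{Lemma}
\begin{proof}
Choose $w_1,\dots,w_4$ whose elementary symmetric functions are $\kappa$, $\mu(\gamma-\br\mu)$, $\mu^2\kappa'$, $\mu^2$. Choose $d$ with $d^2=w_1w_2$, and put $a=w_1/d$, $c=d/\mu$, $b=cw_3$. Then
\[
(w_1,w_2,w_3,w_4)=(da,\ d/a,\ b/c,\ 1/bc).
\]
The symmetric functions of these four values show that $1\in N_p$ has the same $\mu,\kappa,\kappa',\gamma$ as the given vector.
\end{proof}

For a point $p$ put $\theta_n=\br{q^{2n-1}ab}$ for $n\in\Z$. Let $T_p\subseteq\Delta_p$ be the multiplicative set generated by all $C-\theta_n$.

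\begin{Lemma}\label{l:ore}
The set $T_p$ is a left Ore set in $\Delta_p$. A $\Delta_p$-module with nonzero $T_p$-torsion contains a highest weight vector.
\end{Lemma}
\begin{proof}
Suppose that $Cm=\theta_nm$. By \eqref{e:rel} the span of $m,Am,Bm$ is $C$-invariant, and its eigenvalues are among $\theta_{n-1},\theta_n,\theta_{n+1}$. Now let $m$ be any $T_p$-torsion vector. Applying this observation along a $C$-invariant flag in $\F[C]m$ shows that $Am$ and $Bm$ are torsion. So the torsion vectors in any module form a submodule. For the modules $\Delta_p/\Delta_ps$ with $s\in T_p$, this is the left Ore condition.

Now suppose that some $\theta_n$ is an eigenvalue of $C$. If not all $\theta_n$ are eigenvalues, then there is a $\mu$ such that $\br{\mu/q}$ is an eigenvalue and $\br{q\mu}$ is not. Here $\mu^2\neq1$, so \eqref{e:kappa} has a solution. By \eqref{e:shift}, an eigenvector for $\br{\mu/q}$ is a highest weight vector.

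If all $\theta_n$ are eigenvalues, put $\mu=ab$ and $\kappa=a\lambda+b\br c$. This is the type \eqref{e:type} for the point $(d,c,b^{-1},a)$, whose character is $\chi_p$. So \eqref{e:kappa} holds and $\omega=0$. Let $m$ be an eigenvector for $\theta_0=\br{\mu/q}$. By \eqref{e:shift}, either $m$ or $(E_\mu-\kappa)m$ is a highest weight vector.
\end{proof}

The last lemma of this section is the obstruction behind Theorem~\ref{t:mod}(iii). Call $p$ \emph{regular} if the eight monomials $a^{\pm1}b^{\pm1}$, $c^{\pm1}d^{\pm1}$ take distinct values at $p$.

\begin{Lemma}\label{l:obs}
Let $p$ be regular, and let $m$ be a highest weight vector of type $((ab)^{-1},\,\cdot\,)$ in a $U'_p$-module. Then $m,Am,A^2m$ are linearly dependent.
\end{Lemma}
\begin{proof}
Assume that they are independent. Put $\mu=ab$, $\kappa=a\lambda+b\br c$ and $\kappa'=a^{-1}\lambda+b^{-1}\br c$. By \eqref{e:kappa} we have $Cm=\br{q\mu}m$ and $E_{1/\mu}m=\kappa'm$. Applying \eqref{e:inv} to $m$ gives
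\[
b(q-q^{-1})(\mu-\mu^{-1})ym=(\kappa-E_\mu)m.
\]
Solve these two linear equations for $Am$ and $Bm$:
\begin{equation}\label{e:AB}
Am=q^{-1}\eta'm+(1-q^{-2})a^{-1}ym,\qquad Bm=q\eta m-(q^2-1)b\,ym,
\end{equation}
where $\eta=(\kappa-\kappa')/(\mu-\mu^{-1})$ and $\eta'=(\mu\kappa'-\mu^{-1}\kappa)/(\mu-\mu^{-1})$. Expanding, we find
\[
\eta-\br{ac}=\frac{(a-a^{-1})(\lambda-\br{abc})}{\mu-\mu^{-1}},\qquad
\eta'-\br{b/c}=\frac{(b-b^{-1})(\lambda-\br{ab/c})}{\mu-\mu^{-1}}.
\]
Both are nonzero because $p$ is regular.

Let $\Pi$ be the plane spanned by $m$ and $ym$. It contains $Am,Bm,Cm$, but it is not $A$-invariant. Consider the vectors
\[
m_1=(B-\br{q^{-1}ca})m,\qquad m_2=(y-q^{-1}ac/b)m.
\]
A cyclic shift of \eqref{e:inv} shows that $xm_1\in\Pi$. Since $A=a^{-1}y+qbc^{-1}-qbc^{-1}x(y-q^{-1}ac/b)$, also $xm_2\in\Pi$. By \eqref{e:AB},
\[
m_1+(q^2-1)b\,m_2=q(\eta-\br{ac})m\neq0.
\]
So $m_1,m_2$ span $\Pi$, and $x\Pi\subseteq\Pi$.

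From $A=ax+a^{-1}y+q^{-1}bc^{-1}(1-yx)$ we now get $yxm\in\Pi$. If $xm\notin\F m$, then $y\Pi\subseteq\Pi$ and hence $A\Pi\subseteq\Pi$, which is false. So $xm=sm$ for a scalar $s$, and
\[
Am=(as+q^{-1}b/c)m+(a^{-1}-q^{-1}sb/c)ym.
\]
Comparison with \eqref{e:AB} gives $s=q^{-1}c/ab$ and then $\eta'=\br{b/c}$. This is a contradiction.
\end{proof}

\section{The proof of Theorem \ref{t:mod}}

\begin{proof}[Proof of Theorem~\ref{t:mod}(i)]
If $v\ne0$, $u\in\UU$ and $uv\in\Delta$, then $u\in\UU\cap Q_\Delta=\Delta$. So $\UU v\cap\Delta=\Delta v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mod}(ii) when $q$ is not a root of unity]
It suffices to show that $\UU I\ne\UU$ for every proper left ideal $I$ of $\Delta$. For this we may enlarge $\F$, and then enlarge $I$ to a maximal left ideal. So assume that $\F$ is uncountable and algebraically closed, and that $M=\Delta/I$ is irreducible. We will embed $M$ in a $U$-module pulled back along some $\natural_{a,b,c}$ with $a,b,c\in\F$.

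If $M$ is finite-dimensional we use Huang's theorem \cite{H1}: over an algebraically closed field, with $q$ not a root of unity, every finite-dimensional irreducible $\Delta$-module is such a pullback. So assume that $M$ is infinite-dimensional. Its dimension is countable, so $Z$ acts by scalars. By Lemma~\ref{l:W} the central character is $\chi_p$ for some point $p=(a,b,c,d)$.

For $g\in\{1,\rho,\rho^2,\sigma\}$ let $M^g$ be the twist of $M$ by $g$. It is a module for $\Delta_{p^g}$, where $p^g$ is, respectively,
\[
(a,b,c,d),\qquad(b,c,a,d),\qquad(c,a,b,d),\qquad(b,a,c,d).
\]

\emph{Case 1: some $M^g$ contains a highest weight vector.} By Lemma~\ref{l:type}, $M^g$ is a quotient of some $M_{p'}$. Since it is infinite-dimensional, $M^g\cong M_{p'}$ by Lemma~\ref{l:verma}. This module is irreducible, so the nonzero map $M_{p'}\to\F[y]\subseteq N_{p'}$ is injective. Now undo the twist using \eqref{e:int}.

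If $g=1$ or $g=\sigma$, then $M$ embeds in $N_{p'}$ or in its twist by some $\sss_\xi$, and these are $U$-modules. If $g=\rho^{\pm1}$, then $M$ embeds in the twist of $\F[y]$ by $\rr^{\mp1}$. On this $U'$-module the generator $y$ acts as $x$ or $z$ did, hence invertibly. So it is a $U$-module.

\emph{Case 2: no $M^g$ contains a highest weight vector.} By Lemma~\ref{l:ore} the four sets $g(T_{p^g})$ are left Ore sets in $\Delta_p$, and their elements act injectively on $M$. The multiplicative set $T$ that they generate has the same two properties. So $M$ embeds in $T^{-1}M$.

The algebra $U_p$ is a Noetherian domain, its graded algebra being a quantum torus over $\F$. So we may view $T^{-1}\Delta_p$ inside the division ring of $U_p$. Take \eqref{e:inv} at the four points $p^g$, and apply $1,\rr,\rr^2,\sss_{c/ab}$ respectively. By \eqref{e:int} we find that $y,z,x,y^{-1}$ all lie in $T^{-1}\Delta_p$. Hence $T^{-1}M$ is a $U_p$-module.
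\end{proof}

For the negative results we must take into account that $a,b,c$ need not act by scalars on a $\UU$-module. For a character $\chi$ of $Z$ put $R_\chi=\F[P]/(\ker\chi)\F[P]$. By Lemma~\ref{l:W} this algebra has dimension $192$, and its maximal ideals form one $W$-orbit. Let $\mathfrak n_p$ be the maximal ideal of $\F[P]$ given by a point $p$.

\begin{Lemma}\label{l:pt}
Let $M$ be an extendable $\Delta$-module with central character $\chi$. Then $M$ lies in a $\hat\UU$-module $N$ generated by $M$, and $N$ is an $R_\chi$-module. For each point $p$, the $\Delta$-module $N/\mathfrak n_pN$ is the pullback of a $U_p$-module.
\end{Lemma}
\begin{proof}
The first assertion holds because $\hat\UU=\UU\oplus d\,\UU$ and $Z$ is central in $\hat\UU$. On $N/\mathfrak n_pN$ the operators $a,b,c,d$ equal their values at $p$ multiplied by a single central operator $\varepsilon$ with $\varepsilon^2=1$. The operators $\varepsilon x,\varepsilon y,\varepsilon z$ give the required $U_p$-module structure.
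\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mod}(ii), (iii) when $q$ is a root of unity]
Let $p=(1,1,1,1)$, and let $\ell$ be the order of $q^2$. Consider the $U'_p$-module $\F[y]$ from \eqref{e:model} with $\varphi=(1-q^{-1}y)^2$ and $\psi=1$. On it $z$ lowers the degree, and $A$ raises the degree by exactly $2$.

The action is linear over $\F[y^\ell]$, and $\F[y]$ is free of rank $\ell$ over this ring. Since $A-\br q$ is injective, its determinant is nonzero. Choose an irreducible element of $\F[y^\ell]$ that does not divide this determinant. Reduce modulo that element and twist by $\rr$. We obtain a nonzero finite-dimensional $U'_p$-module $M$ on which $y$ is nilpotent and $C-\br q$ is invertible.

Let $\iota$ be a $\Delta$-homomorphism from $M$ to a $U_p$-module. By \eqref{e:inv}, $\iota$ commutes with $y(C-\br q)$. As $C-\br q$ is surjective on $M$, the map $\iota$ commutes with $y$. But $y$ is nilpotent on $M$ and invertible on the target, so $\iota=0$.

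Let $M'$ be an irreducible $\Delta$-module quotient of $M$. Suppose that $M'$ is extendable, and take $N$ from Lemma~\ref{l:pt}. The ideal $\mathfrak n_p$ is fixed by $W$, so it is nilpotent in $R_{\chi_p}$. Hence $N/\mathfrak n_pN\ne0$. This module is generated by the image of $M'$, which is zero by the previous paragraph. So $M'$ is not extendable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mod}(iii) when $q$ is not a root of unity]
A module $M$ is extendable exactly when $M\to\UU\otimes_\Delta M$ is injective. For a module defined over an extension of $\F$, this condition is the same over either field. So we may assume that $\F$ is algebraically closed.

Let $\chi$ be the character of the point $(q^7,q,q^3,q)$. At this point the eight monomials $a^{\pm1}b^{\pm1},c^{\pm1}d^{\pm1}$ take the values
\[
\Gamma=\{q^{\pm2},q^{\pm4},q^{\pm6},q^{\pm8}\}.
\]
The group $W$ acts faithfully on these four inverse pairs of monomials, as the signed permutations with an even number of sign changes. So every point $p$ with $\chi_p=\chi$ is regular, with value set $\Gamma$. Moreover $R_\chi$ has $192$ maximal ideals, so $R_\chi\cong\F^{192}$.

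For $\mu\in\Gamma$ put $M(\mu)=M_p$, where $\chi_p=\chi$ and $d/c=\mu$. By \eqref{e:kappa} this depends only on $\mu$. Put $L=M(q^{-8})$. We claim that every $M(\mu)$ contains a copy of $L$.

Let $\mu\ne q^{-8}$. Choose $\mu'\in\Gamma$ with $\mu'\ne\mu^{-1}$ and $\mu/\mu'=q^{2n}$, $n\geq1$. Choose $p$ with $\chi_p=\chi$, $d/c=\mu$ and $1/cd=\mu'$. Replacing $p$ by $-p$ if necessary, we have $d=q^n$. By \eqref{e:model}, the ideal of $\F[y^{\pm1}]$ generated by $\prod_{i=1}^n(1-q^{2i-1}d^{-1}y)$ is a submodule of $N_p$. The quotient has dimension $n$ and receives a nonzero map from $M(\mu)$. So $M(\mu)$ is reducible. By Lemmas~\ref{l:verma} and~\ref{l:type}, it contains $M(q^{-2k}\mu)$ for some $k\ge1$ with $q^{-2k}\mu\in\Gamma$. The claim follows by induction on the exponent of $\mu$.

Let $M$ be obtained from $\bigoplus_{\mu\in\Gamma}M(\mu)$ by identifying the eight copies of $L$. Each $M(\mu)$ embeds in $M$. Suppose that $M$ is extendable. By Lemma~\ref{l:pt} and $R_\chi\cong\F^{192}$, it embeds in a finite direct sum of $U_p$-modules with $\chi_p=\chi$.

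By Lemma~\ref{l:obs}, the map to the summand for $p$ is not injective on $M((ab)^{-1})$. Any two nonzero $\F[A]$-submodules of $M((ab)^{-1})\cong\F[A]$ meet, so this map is not injective on $L$. The finitely many kernels in $L\cong\F[A]$ then have nonzero intersection. This contradicts the embedding.
\end{proof}

\section{The $\mathrm{PSL}_2(\Z)$ action and the proof of Theorem \ref{t:psl}}

\begin{Lemma}\label{l:amal}
Let $R$ be a Noetherian domain with division ring $Q$. Let $B_1,B_2$ be subalgebras of $Q$ that contain $R$ and are flat as right $R$-modules. Let $B$ be the subalgebra that they generate. Then $B$ is flat as a right module over each $B_i$. Any two algebra homomorphisms $f_i:B_i\to\mathcal A$ that agree on $R$ extend to a homomorphism $B\to\mathcal A$.
\end{Lemma}
\begin{proof}
Let $X$ be a left $R$-submodule of $Q$. The maps
\[
B_i\otimes_RX\to B_i\otimes_RQ\to Q\otimes_RQ=Q
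\]
are injective, by the flatness of $B_i$ and of $Q$. So by induction, multiplication identifies $(B_1\otimes_RB_2)^{\otimes_Rn}$ with $(B_1B_2)^n\subseteq Q$. These are flat right $B_2$-modules, and $B$ is their increasing union. So $B$ is flat over $B_2$, and by symmetry over $B_1$.

The maps $b_1\otimes b_2\otimes\cdots\mapsto f_1(b_1)f_2(b_2)\cdots$ are compatible with the inclusions and with multiplication. They define the required extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:psl}]
The algebra $\mathcal A_0$ is $G$-invariant and contains $\UU$, so it satisfies (P1)--(P3). Let $\mathcal A$ be any algebra that satisfies (P1)--(P3). Then $G$ acts on $\mathcal A$.

Consider the graph whose vertices are the cosets $g\langle\rho\rangle$ and $g\langle\sigma\rangle$, with $g\langle\rho\rangle$ joined to $g\langle\sigma\rangle$ for each $g\in G$. It is a tree, because $G$ is the free product of $\langle\rho\rangle$ and $\langle\sigma\rangle$. To the vertex $v=g\langle\rho\rangle$ attach the algebra $\UU_v=g\UU'$, and to $v=g\langle\sigma\rangle$ attach $\UU_v=g\UU$. By (P2) and (P3), the homomorphisms $f_v=g\sharp g^{-1}:\UU_v\to\mathcal A$ are well defined. They agree along each edge.

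For a finite subtree $\tau$, let $\mathcal A_\tau\subseteq Q$ be generated by the $\UU_v$ with $v\in\tau$. We show by induction on $\tau$ that $\mathcal A_\tau$ is right flat over each such $\UU_v$, and that the $f_v$ extend to $\mathcal A_\tau$. This is clear for a single vertex. Adjoin a vertex $w$ adjacent to $v\in\tau$. One of $\UU_v,\UU_w$ is an Ore localization of the other.
\begin{itemize}
\item If $\UU_w\subseteq\UU_v$, then $\mathcal A_\tau$ does not change, and it is flat over $\UU_w$ by transitivity.
\item If $\UU_v\subseteq\UU_w$, apply Lemma~\ref{l:amal} with $R=\UU_v$, $B_1=\mathcal A_\tau$ and $B_2=\UU_w$.
\end{itemize}
Taking the union over $\tau$, we get a $G$-equivariant homomorphism $f:\mathcal A_0\to\mathcal A$ that extends $\sharp$.

For $0\ne u\in\mathcal A_0$ there is a nonzero $s\in\UU$ with $su\in\UU$. Then
\[
\sharp(s)f(u)=\sharp(su)\ne0,
\]
so $f$ is injective. If $\mathcal A$ satisfies (P4), then $f$ is also surjective. If $\mathcal A$ is a subalgebra of $\mathcal A_0$ and $\sharp$ is the inclusion, then the same equation gives $f(u)=u$, so $\mathcal A=\mathcal A_0$. Hence $\mathcal A_0$ satisfies (P4) and is the unique solution.

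Finally put $\mathcal I=\bigcap_gg\UU$. This algebra is $G$-invariant and contains $S\Delta$. Let $u\in\mathcal I$. Since $u\in\tilde\rho\,\UU$, we have $uz^n\in\UU'$ for some $n\ge0$. By \cite[Lemma~10.10]{T2}, the monomials $x^hy^iz^j$ with $h,j\geq0$ and $i\in\Z$ form a basis of $\UU$ over $\F[a^{\pm1},b^{\pm1},c^{\pm1}]$, and those with $i\ge0$ form a basis of $\UU'$. Therefore $u\in\UU'$. So $\mathcal I\subseteq\UU'$, and Theorem~\ref{t:im} gives $\mathcal I=S\Delta$.
\end{proof}

\end{document}
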